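\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}

\newcommand\defn[1]{{\bf #1}}
\renewcommand\AA{{\mathbb A}}
\newcommand\FF{{\mathbb F}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\calO{{\mathcal O}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\mm{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\pagestyle{plain}

\title{Frobenius splitting, and the degeneration of open strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Frobenius splitting stratifies affine space by its compatibly split
  subvarieties. Knutson showed that under suitable Gr\"obner degenerations
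  these degenerate to compatibly split subschemes, giving a map $\pi$ from
  the strata of the limit onto the original strata. He conjectured a
  description of the fibers of $\pi$, which amounts to their being connected,
  and suggested that point counts should be preserved modulo $p$.

  We prove both. The limit of each open stratum is connected and
  Cohen-Macaulay, and its number of $\FF_q$-points is unchanged modulo $q$.
  The congruence holds for every Gr\"obner degeneration with $F$-injective
  special fiber, and the modulus is optimal.

  When the limit is the standard splitting, the fibers of $\pi$ are
  $\FF_p$-homology manifolds. For the lexicographic order they are also
  $\FF_p$-acyclic, and the initial complex of each stratum, less at most one
  facet, collapses onto that of its boundary. For other term orders we
  exhibit fibers that are spheres, in every positive characteristic.
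\end{abstract}

\maketitle

{\small
  \setcounter{tocdepth}{1}
  \tableofcontents
}

\section{Introduction, and statement of results}

Let $k$ be a perfect field of characteristic $p$, and $S=k[x_1,\ldots,x_n]$.
An additive map $\varphi$ from an $\FF_p$-algebra to itself is
\defn{$p^{-e}$-linear} if $\varphi(a^{p^e}b)=a\varphi(b)$. For $e=1$ it is a
\defn{near-splitting}, and a \defn{splitting} if also $\varphi(1)=1$. An ideal
$I$, or the subscheme it defines, is \defn{compatibly split} by a splitting
$\varphi$ if $\varphi(I)\subseteq I$. Such ideals are radical, and their sums,
intersections and minimal primes are again compatibly split
\cite[section 1.2]{BK}. In $S$ there are finitely many
\cite{KumarMehta,Schwede}.

Call an irreducible compatibly split $Y\subseteq\AA^n$ a \defn{stratum} of
$\varphi$. Its \defn{boundary} $\partial Y$ is the union of the strata properly
contained in it, and $Y^\circ:=Y\setminus\partial Y$ is the \defn{open stratum}.

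Let $\Tr$ be the near-splitting of $S$ that sends $\prod_i x_i^{p-1}$ to $1$ and
kills the other monomials with all exponents below $p$. Every near-splitting
of $S$ is $\Tr(h\bullet)$ for some $h\in S$ \cite[section 1.3.1]{BK}. The case
$h=\prod_i x_i^{p-1}$ is the \defn{standard splitting}.

Given $\lambda\in\NN^n$, write $\wt g$ for the largest $\lambda$-weight of a term
of $g$, and $\init g$ for the sum of the terms of that weight. The ideal
$\init I$ is spanned by $\{\init g: g\in I\}$, and defines the limit $\init Z$
of $Z=V(I)$. Call $\lambda$ \defn{adapted} to a splitting $\varphi$ if
$$ \wt \varphi(g)\ \le\ \tfrac1p \wt g \qquad\text{for all } g\in S. $$
There is then a \defn{limit splitting} $\varphi_0$, taking a weight-homogeneous
$g$ of weight $m$ to the part of $\varphi(g)$ of weight $m/p$. For example, if
$\varphi=\Tr(h\bullet)$ and $\wt h=(p-1)\sum_i\lambda_i$, then $\lambda$ is adapted
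and $\varphi_0=\Tr(\init(h)\bullet)$.

Our starting point is Knutson's degeneration theorem. He states it for $h$ a
scalar multiple of $f^{p-1}$, where $\deg f\le n$ and $\prod_i x_i$ occurs in
$\init f$. We recover it for any adapted $\lambda$ in section \ref{sec:total}.

\begin{Theorem*}\cite[theorem 2]{Knutson}
  If $Z$ is compatibly split by $\varphi$, then $\init Z$ is compatibly split
  by $\varphi_0$. For each stratum $Y'$ of $\varphi_0$ there is a least stratum
  $\pi(Y')$ of $\varphi$ such that $Y'\subseteq \init\pi(Y')$. The map $\pi$ is
  order-preserving and surjective.
\end{Theorem*}

\subsection{Degeneration of open strata}

Knutson conjectured \cite[section 4]{Knutson} that the fibers of $\pi$ are
the classes of the equivalence relation generated by
\begin{equation}\label{eq:conj}
  Y_1'\subseteq Y_2'\quad\text{and}\quad \dim\pi(Y_1')=\dim\pi(Y_2').
\end{equation}
He also suggested that in good cases $Y$ and $\init Y$ have the same number of
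$\FF_p$-points modulo $p$, and proved this for degenerations that scale a single
variable, the geometric vertex decompositions \cite[theorem 3]{Knutson}.
We study both questions through the scheme
$$ Y_0^\circ:=\init Y\setminus\init \partial Y, $$
which is the union of the open strata of $\varphi_0$ indexed by $\pi^{-1}(Y)$.

\begin{Theorem}\label{thm:main}
  Let $\lambda$ be adapted to a splitting $\varphi$ of $S$, and let $Y$ be a
  stratum of $\varphi$ of dimension $d$.
  \begin{enumerate}
  \item $Y_0^\circ$ is connected and Cohen-Macaulay, of dimension $d$.
    Each of its points of codimension one lies on at most two components.
  \item Any two components of $\init Y$ are joined by a chain of components,
    in which consecutive members contain a common $(d-1)$-dimensional element
    of $\pi^{-1}(Y)$. Hence the poset $\pi^{-1}(Y)$ is connected, and Knutson's
    conjecture holds.
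  \item If $k$ is finite, then for every finite field $\FF_q\supseteq k$,
    $$ \#Y(\FF_q)\equiv\#(\init Y)(\FF_q)\quad\text{and}\quad
       \#Y^\circ(\FF_q)\equiv\#Y_0^\circ(\FF_q)\pmod q. $$
  \end{enumerate}
\end{Theorem}

The closed limit $\init Y$ need not be Cohen-Macaulay, even if it is a
Stanley-Reisner scheme \cite{CV}. That initial complexes of prime ideals are
connected in codimension one is a theorem of Kalkbrener and Sturmfels
\cite{KS}. What part (2) adds is that the connections can be made without
passing through $\init\partial Y$.

Knutson's theorem has been extended to other ground fields and splittings
\cite{Seccia,KV}, and given a partial converse \cite{DGKRS}. We know of no
earlier work on the conjecture.

\subsection{Degeneration and point-counting over $\FF_q$}

Part (3) needs no splitting on $Y$, only a condition on its limit. A ring $G$ is
\defn{$F$-injective} if Frobenius is injective on $H^i_\pp(G_\pp)$ for all $i$ and
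all primes $\pp$. Split rings, for instance Stanley-Reisner rings, have this
property.

\begin{Theorem}\label{thm:count}
  Let $k$ be finite, $I\subseteq S$ any ideal, and $\lambda\in\NN^n$. Grade
  $G=S/\init I$ by weight, and let $G_+$ be its part of positive weight.
  Assume that
  \begin{equation}\label{eq:ainv}
    H^i_{G_+}(G)_m=0\qquad\text{for all $i$ and all $m>0$.}
  \end{equation}
  Then for every finite field $\FF_q\supseteq k$,
  $$ \#V(I)(\FF_q)\equiv\#V(\init I)(\FF_q)\pmod q. $$
  Condition \eqref{eq:ainv} holds if $G$ is $F$-injective. It also holds if $G$
  is reduced and $\lambda=(1,0,\ldots,0)$.
\end{Theorem}

The last case is that of a reduced geometric vertex decomposition, where the
congruence is Knutson's. In general one can neither enlarge the modulus nor
assume only that $G$ is reduced (section \ref{ssec:sharp}).

The proof rests on the Witt vector cohomology of Berthelot, Bloch and Esnault
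\cite{BBE}. The closest results we know are for homogeneous ideals with
squarefree initial ideal. There Conca and Varbaro show that the Hilbert
functions of local cohomology are preserved \cite{CV}, and, over $\mathbb C$,
Ramkumar shows that $W_0$ and $\mathrm{Gr}^0_F$ of singular cohomology are
preserved \cite{Ramkumar}.

\subsection{The case of a Stanley-Reisner limit}

Now assume that $\varphi_0$ is the standard splitting. This covers
$\varphi=\Tr(f^{p-1}\bullet)$ whenever $\prod_i x_i$ is the leading term of $f$ in
some term order. The strata of $\varphi_0$ are the coordinate subspaces $\AA^F$,
$F\subseteq\{1,\ldots,n\}$ \cite[lemma 1]{Knutson}. So each compatibly split $Z$
has an \defn{initial complex} $\Delta(Z):=\{F:\AA^F\subseteq\init Z\}$, and
$$ \pi^{-1}(Y)=\Delta(Y)\setminus\Delta(\partial Y). $$

Let $\Delta$ be a complex whose facets have $d$ elements. An upward-closed set
$M\subseteq\Delta$ is a \defn{homology manifold} if for each $F\in M$ the link
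$\lk_\Delta F$ has the reduced $\FF_p$-homology of a $(d-|F|-1)$-sphere or of a
point. In the second case $F$ is a \defn{boundary face}. We recall strong
$F$-regularity in section \ref{sec:total}.

\begin{Theorem}\label{thm:manifold}
  Assume that $\varphi_0$ is standard. Let $Y$ be a stratum, and $D\subseteq Y$ a
  compatibly split subscheme (perhaps empty) with $Y\setminus D$ strongly
  $F$-regular. Then $\Delta(Y)\setminus\Delta(D)$ is a homology manifold, and
  those of its faces that lie in $\Delta(\partial Y)$ are boundary faces.

  One can always take $D=\partial Y$. So every fiber of $\pi$ is a connected
  homology manifold.
\end{Theorem}

For Kazhdan-Lusztig varieties, $\Delta(Y)$ is a subword complex
\cite[section 7]{Knutson}. Knutson and Miller showed that such a complex is a
ball or sphere, and the fiber of $\pi$ is its interior \cite{KM}. A form of this
holds throughout the lexicographic setting of \cite[theorem 4]{Knutson}. In
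collapsing a complex we count the empty set as a face, so a simplex collapses
onto the void complex $\Delta(\emptyset)$.

\begin{Theorem}\label{thm:lex}
  Let $\varphi=\Tr(h\bullet)$, where $h$ has lexicographic leading term
  $\prod_i x_i^{p-1}$, and take lexicographic initial ideals. Let $Y$ be a
  stratum of dimension $d$.
  \begin{enumerate}
  \item Either $\Delta(Y)$ collapses onto $\Delta(\partial Y)$, or it does so
    after one facet is deleted.
  \item The poset $\pi^{-1}(Y)$ is $\FF_p$-acyclic.
  \item If $k\subseteq\FF_q$, then modulo $q$ the number $\#Y^\circ(\FF_q)$ is $0$
    in the first case of (1), and $(-1)^d$ in the second.
  \end{enumerate}
\end{Theorem}

All three conclusions fail for other term orders (section \ref{ssec:spheres}).
In particular ``connected'' in theorem \ref{thm:main} cannot be strengthened to
``acyclic'' or to ``simply connected''. We have not been able to decide whether
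the fibers in theorem \ref{thm:lex} are always contractible.

\section{The total space of the degeneration}\label{sec:total}

A domain $A$, essentially of finite type over $k$, is
\defn{strongly $F$-regular} if each $c\ne0$ is sent to $1$ by a $p^{-e}$-linear
map $A\to A$, for some $e\geq1$. We use the following standard facts; see
\cite{HH,ST,Fedder}.
\begin{itemize}
\item[(F1)] The property is local, holds for regular rings, and passes to
  $A[t^{\pm1}]$. It implies that $A$ is normal and Cohen-Macaulay.
\item[(F2)] For any such domain $A$, the locus where the property fails is the
  zero set of an ideal, the test ideal, that every near-splitting preserves.
\item[(F3)] A Gorenstein local ring has a \defn{generator}: a near-splitting
  $\Phi$ such that every near-splitting is $\Phi(w\bullet)$ for a unique $w$.
  Every $p^{-e}$-linear map is then of the form $\Phi^e(w\bullet)$. So if the
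  ring is strongly $F$-regular, $\Phi$ preserves no nonzero proper ideal.
\item[(F4)] $\Tr$ is a generator at each point of $\AA^n$, and
  $\Tr(g^{p-1}\bullet)$ induces one at each point of the hypersurface $V(g)$.
\end{itemize}

For any $\lambda\in\NN^n$ and ideal $I$, let
$$ \tilde S:=\bigoplus_{m\ge0}\{g\in S:\wt g\le m\}\,t^m\ \subseteq\ S[t],
   \qquad \tilde I:=I[t^{\pm1}]\cap\tilde S. $$
Then $\tilde S/\tilde I$ is a finitely generated $\NN$-graded algebra, in which
$t$ is a nonzerodivisor of degree $1$. Inverting $t$ gives $(S/I)[t^{\pm1}]$, and
setting $t=0$ gives $S/\init I$.

Now let $\lambda$ be adapted to $\varphi$. Define near-splittings of
$S[t^{\pm1}]$ by
$$ \psi(gt^m):=\begin{cases}\varphi(g)\,t^{m/p}&\text{if $p\mid m$}\\
   0&\text{otherwise,}\end{cases}
   \qquad\qquad \theta(r):=\psi(t^{1-p}r). $$
Each sends $gt^m$ to $0$ or to $\varphi(g)t^{\lfloor m/p\rfloor}$, so each preserves
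$\tilde S$. We have
$$ \psi=\theta(t^{p-1}\bullet),\qquad \psi(1)=1,\qquad \psi(tr)=t\,\theta(r). $$
Thus $\psi$ is a splitting of $\tilde S$ that compatibly splits $(t)$, and it
induces $\varphi_0$ on $\tilde S/(t)=S$. Splitting the total space in this way
follows \cite{Knutson,KV}. The point of $\theta$ is that it has no compatible
subvarieties inside the special fiber.

\begin{Lemma}\label{lem:horizontal}
  The ideals of $\tilde S$ preserved by $\theta$ are exactly the $\tilde I$ with
  $I$ compatibly split by $\varphi$.
\end{Lemma}

\begin{proof}
  These ideals are clearly preserved. Conversely let $\theta(J)\subseteq J$, so
  also $\psi(J)\subseteq J$. If $tr\in J$ then $t^{p-1}r^p\in J$, and
  \begin{equation}\label{eq:saturated}
    r=\theta(t^{p-1}r^p)\in J.
  \end{equation}
  Hence $J=J[t^{-1}]\cap\tilde S$. If $r=\sum_m g_mt^m\in J[t^{-1}]$ with $g_m\in S$,
  then for large $e$ we have $g_m=\psi^e(g_m^{p^e-1}t^{-m}r)\in J[t^{-1}]$. So
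  $J[t^{-1}]=I[t^{\pm1}]$ for an ideal $I\subseteq S$, and $\varphi=\psi|_S$
  preserves $I$.
\end{proof}

Let $I,I'$ be compatibly split, defining $Z,Z'$. Since $\psi$ preserves
$\tilde I+(t)$, the scheme $\init Z$ is compatibly split by $\varphi_0$, hence
reduced. By the lemma, $\tilde I+\tilde I'=\widetilde{I+I'}$, and trivially
$\tilde I\cap\tilde I'=\widetilde{I\cap I'}$. Therefore
\begin{equation}\label{eq:lattice}
  \init(Z\cap Z')=\init Z\cap\init Z',\qquad
  \init(Z\cup Z')=\init Z\cup\init Z'.
\end{equation}
For a stratum $Y$, Krull's theorem shows that $\init Y$ is nonempty, of pure
dimension $\dim Y$. By \eqref{eq:lattice} $\pi$ is well-defined and
order-preserving, and $\pi(Y')=Y$ exactly when $Y'$ lies in $\init Y$ but not in
$\init\partial Y$. By dimension, every component of $\init Y$ maps to $Y$. This
recovers Knutson's theorem.

Fix a stratum $Y$ with ideal $I_Y$. Let $R:=\tilde S/\tilde I_Y$, a domain, and
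let $\tau\subseteq R$ be the image of $\tilde I_{\partial Y}$. Then
$Y_0^\circ=V(t)\setminus V(\tau)$. By lemma \ref{lem:horizontal}, $\tau$ is the
smallest nonzero ideal of $R$ preserved by $\theta$. For $0\ne c\in R$, the ideal
$\sum_{e\ge1}\theta^e(cR)$ is preserved by $\theta$ and contains
$c=\theta(t^{p-1}c^p)$. This, and the same argument on $Y$, give
\begin{equation}\label{eq:test}
  \sum_{e\ge1}\theta^e(cR)\supseteq\tau,\qquad
  \bigcup_{e\ge1}\varphi^e\big(c\,k[Y]\big)\supseteq I_{\partial Y}\,k[Y]
\end{equation}
for all nonzero $c$ in $R$ and $k[Y]$ respectively. (The union is increasing,
since $\varphi^e(a)=\varphi^{e+1}(a^p)$.) Hence $\Spec R\setminus V(\tau)$ and
$Y^\circ$ are strongly $F$-regular.

Near-splittings extend uniquely to localizations, in particular to the fraction
field. The next lemma is a standard property of test ideals, which we prove for
convenience.

\begin{Lemma}\label{lem:normalization}
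  Let $R'$ be the normalization of $R$. Then $\tau$ is an ideal of $R'$, and
  $\theta$ and $\psi$ preserve $R'$.
\end{Lemma}

\begin{proof}
  Multiplying nonzero elements of $\tau$ and of the conductor, we get
  $0\neq c\in\tau$ with $cR'\subseteq\tau$. By \eqref{eq:test},
  $\tau=\sum_e\theta^e(cR)$. For $b\in R'$ and $r\in R$,
  $$ b\,\theta^e(cr)=\theta^e(b^{p^e}cr)\in\theta^e(\tau)\subseteq\tau. $$
  So $b\tau\subseteq\tau$. For $a\in\tau$ we then have
  $a\theta(b)=\theta(a^pb)\in\tau$. Thus $\theta(b)\tau\subseteq\tau$, and $\theta(b)$
  is integral over $R$. Finally $\psi=\theta(t^{p-1}\bullet)$.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

The following bound could be deduced from \cite{HW} and the classification of
log canonical surface pairs. We give a direct proof.

\begin{Lemma}\label{lem:threecurves}
  Let $(A,\mm)$ be a two-dimensional normal local domain, essentially of finite
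  type over $k$. A splitting $\psi$ of $A$ compatibly splits at most two primes
  of height one.
\end{Lemma}

\begin{proof}
  Suppose $\pp,\qq_1,\qq_2$ are three of them. Let $U=\Spec A\setminus V(\pp)$.
  The completion of $A$ is a domain and $\dim A/\pp>0$, so the
  Hartshorne-Lichtenbaum theorem \cite[theorem 8.2.1]{BS} gives
  $$ H^1(U,\qq_1\cap\qq_2)=H^2_\pp(\qq_1\cap\qq_2)=0. $$
  Inside $U$ the sets $V(\qq_1)$ and $V(\qq_2)$ are disjoint. So there is
  $g\in\Gamma(U,\calO)$ with $g-1\in\qq_1A_{\qq_1}$ and $g\in\qq_2A_{\qq_2}$. Every
  $\psi^e(g)$ has these same properties.

  Let $u$ be a uniformizer at $\pp$, and take $e$ so large that
  $u^{p^e}g\in\pp A_\pp$. Then $u\,\psi^e(g)=\psi^e(u^{p^e}g)\in\pp A_\pp$, so
  $\psi^e(g)\in A_\pp$. By normality $\psi^e(g)\in A$. But now $\psi^e(g)$ and
  $\psi^e(g)-1$ both lie in $\mm$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
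  \emph{(1) and (2).} The scheme $\Spec R\setminus V(\tau)$ is normal and
  Cohen-Macaulay by (F1). So its Cartier divisor $Y_0^\circ$ is Cohen-Macaulay.
  The components of this divisor are compatibly split by $\psi$, so lemma
  \ref{lem:threecurves} gives the last sentence of (1).

  For connectedness, let $E=V(t)$ and $T=V(\tau)$, both taken in $\Spec R'$. Then
  $E\setminus T\cong Y_0^\circ$. By lemma \ref{lem:normalization}, $\psi$ is a
  splitting of $R'$. It preserves $tR'$ and $\tau$, so it compatibly splits the
  components of $E$ and $T$. The computation \eqref{eq:saturated} shows that $t$
  is a nonzerodivisor on $R'/\tau$. Hence no component of $T$ lies in $E$, and no
  component of $E$ lies in $T$. So the components of $E$ correspond bijectively
  to those of $Y_0^\circ$, and to those of $\init Y$.

  The ring $R'$ is $\NN$-graded, and the degree $0$ part of $R'/tR'$ is the domain
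  $R'_0$. Idempotents of an $\NN$-graded ring have degree $0$, so $E$ is connected.

  We next use Grothendieck's connectedness theorem
  \cite[XIII, th\'eor\`eme 2.1]{SGA2}. It says that for a nonzero nonunit $t$ in a
  complete local domain of dimension $d+1$, any two components of $V(t)$ are
  joined by a chain of components, consecutive ones meeting in dimension at
  least $d-1$. It applies to the completion of $R'$ at any closed point of $E$,
  which is a domain because $R'$ is normal. As $E$ is connected, any two
  components of $E$ are joined by such a chain.

  Let $\xi$ be a point of codimension two in $\Spec R'$ that lies on two
  components of $E$. We claim that $\xi\notin T$. Otherwise some component of $T$
  passes through $\xi$. It does not lie in $E$, so it has codimension one, and it
  is a third compatibly split divisor through $\xi$. This contradicts lemma
  \ref{lem:threecurves}.

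  So our chains pass from one component to the next at codimension one points
  $\xi$ of $Y_0^\circ$, and $Y_0^\circ$ is connected. The closure of such a $\xi$ in
  $\init Y$ is a component of the intersection of two strata of $\varphi_0$, hence
  is a stratum. It is not contained in $\init\partial Y$, so it belongs to
  $\pi^{-1}(Y)$. Every element of $\pi^{-1}(Y)$ lies in a component of $\init Y$,
  so this poset is connected.

  If \eqref{eq:conj} holds, then $\pi(Y_1')\subseteq\pi(Y_2')$ are irreducible of
  the same dimension, so are equal. Conversely, comparable elements of one fiber
  satisfy \eqref{eq:conj}. Since the fibers are connected, they are exactly the
  equivalence classes.

  \emph{(3).} The schemes $\init Y$ and $\init\partial Y$ are split, so theorem
  \ref{thm:count}, proved in the next section, applies to $Y$ and to
  $\partial Y$. Subtracting the two congruences gives the one for $Y^\circ$.
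\end{proof}

\section{Proof of theorem \ref{thm:count}}

We use the following consequence of \cite[theorem 1.1 and corollary 1.3]{BBE}.
For $Z$ proper over $\FF_q$, the space $H^i(Z,W\calO_Z)\otimes\QQ$ is the part of
rigid cohomology on which Frobenius has slope less than $1$. The other
eigenvalues of the $q$th power Frobenius are $p$-adically divisible by $q$, so
the trace formula gives
\begin{equation}\label{eq:trace}
  \#Z(\FF_q)\equiv\sum_i(-1)^i\,
  \mathrm{trace}\big(\mathrm{Frob}_q\mid H^i(Z,W\calO_Z)\otimes\QQ\big)\pmod q.
\end{equation}
These spaces depend only on $Z_{\rm red}$ \cite[proposition 2.1]{BBE}.

When all $\lambda_i>0$ we will need the next lemma only for $B=\FF_q$, where it is
a case of \cite[corollary 1.6]{BBE}. Weights equal to zero lead to a morphism
that need not be flat.

\begin{Lemma}\label{lem:fibers}
  Let $X\to\Spec B$ be a proper morphism of schemes of finite type over $\FF_q$,
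  with $H^0(X,\calO_X)=B$ and $H^i(X,\calO_X)=0$ for $i>0$. Then the fiber over any
  $\FF_q$-point has $1$ modulo $q$ rational points.
\end{Lemma}

\begin{proof}
  For a closed subscheme $Z\subseteq X$ and $b\in B$, let $\calO_Z^b$ be $\calO_Z$
  with the multiplication $x*y=bxy$. This is a sheaf of commutative
  $\FF_p$-algebras without unit. The Witt vectors of such an algebra form a
  group whose underlying set is a countable product of copies of the algebra.
  In particular $W$ preserves exact sequences of these algebras. Fix a finite
  affine cover of $X$, and let $H^i(Z,b)$ be the \v Cech cohomology of
  $W(\calO_Z^b)$ for this cover, tensored with $\QQ$. Call $Z$ \defn{good} if
  $H^i(Z,b)=0$ for all $i>0$ and all $b\in B$.

  First, $X$ is good. The \v Cech complex of $W(\calO_X^b)$ is complete for the
  filtration by powers of the Verschiebung $V$. Each graded piece is the \v Cech
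  complex of $\calO_X$, which is exact in positive degrees. So a cocycle of
  positive degree is a coboundary, by successive approximation.

  Second, if $Z$ is good and $z\in B$, then $Z'=Z\cap V(z)$ is good.
  Multiplication by $z$ is an algebra map $\calO_Z^{bz}\to\calO_Z^b$, with
  cokernel $\calO_{Z'}^b$. Let $K$ be its kernel. On every affine open set we get
  an exact sequence
  $$ 0\to W(K)\to W(\calO_Z^{bz})\to W(\calO_Z^b)\to W(\calO_{Z'}^b)\to0. $$
  The multiplication on $K$ is zero, so Frobenius is zero on $W(K)$, and
  $p=V\circ\mathrm{Frob}$ kills $W(K)$. After tensoring with $\QQ$ we therefore
  have exact sequences
  $$ H^i(Z,b)\to H^i(Z',b)\to H^{i+1}(Z,bz), $$
  whose outer terms vanish for $i>0$.

  A fiber $Z$ is cut out by finitely many elements of $B$, so it is good. Take
  $b=1$. Since $W\calO_Z$ has no higher cohomology on affines, we get
  $H^i(Z,W\calO_Z)\otimes\QQ=0$ for $i>0$. By Zariski's connectedness theorem $Z$
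  is nonempty and geometrically connected, so
  $H^0(Z,W\calO_Z)\otimes\QQ=W(\FF_q)\otimes\QQ$. Now apply \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:count}]
  Condition \eqref{eq:ainv} survives field extension, so we may take $k=\FF_q$.
  Let $R=\tilde S/\tilde I$, so that $G=R/tR$ and $G_0=R_0$. By Serre's theorems,
  the graded pieces of $H^i_{R_+}(R)$ and of $H^i_{G_+}(G)$ are finitely generated
  over $R_0$, and vanish in large degree. There are exact sequences
  $$ H^{i-1}_{G_+}(G)_{m+1}\to H^i_{R_+}(R)_m\xrightarrow{\ t\ }H^i_{R_+}(R)_{m+1}. $$
  By \eqref{eq:ainv}, the map $t$ is injective for all $m\ge0$. Hence
  $H^i_{R_+}(R)_0=0$ for all $i$. This says that $X=\Proj R$ has
  $H^0(X,\calO_X)=R_0$ and no higher cohomology. Writing $\Pi=\Spec R_0$ and
  counting $\FF_q$-points, lemma \ref{lem:fibers} gives $\#X\equiv\#\Pi\pmod q$.

  The scheme $X$ is the disjoint union of $V(I)$, where $t\ne0$, and $\Proj G$.
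  The scheme $V(\init I)=\Spec G$ is the disjoint union of $\Pi$ and an open set
  mapping onto $\Proj G$. Above a rational point $\pp$ of $\Proj G$ there are
  $q-1$ rational points, because inverting the nonzero homogeneous elements of
  $G/\pp$ gives a ring $\FF_q[u^{\pm1}]$. Therefore
  $$ \#V(I)-\#V(\init I)=\#X-\#\Pi-q\,\#\Proj G\equiv0\pmod q. $$

  It remains to check \eqref{eq:ainv} in the two cases named. Let $G$ be
  $F$-injective, and suppose that the finitely generated $G_0$-module
  $N=\bigoplus_{i,\,m>0}H^i_{G_+}(G)_m$ is nonzero. Localize at a minimal prime
  $\pp\subset G_0$ of its support, so that $N$ has finite length. Then for $m>0$,
  $$ H^i_{G_+}(G)_m=H^i_{\pp G+G_+}(G)_m. $$
  The ideal $\pp G+G_+$ is now maximal, so Frobenius is injective on its local
  cohomology. Since Frobenius multiplies degrees by $p$, the module $N$ is
  nonzero in infinitely many degrees, which is impossible.

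  If $G$ is reduced and $\lambda=(1,0,\ldots,0)$, then $G_+=(x_1)$, and
  $x_1:G_m\to G_{m+1}$ is bijective for $m>0$. So $G\to G[x_1^{-1}]$ is bijective
  in positive degrees, which is \eqref{eq:ainv}.
\end{proof}

\section{Proofs of theorems \ref{thm:manifold} and \ref{thm:lex}}

\begin{proof}[Proof of theorem \ref{thm:manifold}]
  We saw after \eqref{eq:test} that $D=\partial Y$ is allowed. For general $D$,
  (F2) and lemma \ref{lem:horizontal} show that the test ideal of $R$ is the image
  of $\tilde I$ for some compatibly split $I\supseteq I_Y$. As
  $R[t^{-1}]=k[Y][t^{\pm1}]$, (F1) gives $V(I)\subseteq D$. So $R$ is strongly
  $F$-regular at each point of $\init Y\setminus\init D$.

  Let $F\in\Delta(Y)\setminus\Delta(D)$ and $\Gamma=\lk_{\Delta(Y)}F$. Let $A$ be the
  local ring of $R$ at the generic point of $\AA^F\subseteq\init Y$. It is normal
  and Cohen-Macaulay. The ring $A/tA$ is the Stanley-Reisner ring of $\Gamma$ over
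  $k(x_i:i\in F)$, localized at its irrelevant ideal. So $\Gamma$ is a
  Cohen-Macaulay complex. It is therefore connected in codimension one, and by
  Reisner's criterion it and its links have reduced $\FF_p$-homology only in the
  top degree \cite[section II.4]{Stanley}.

  By lemma \ref{lem:threecurves}, each ridge (face of codimension one) of
  $\Gamma$ lies in at most two facets. So a top-dimensional cycle is determined
  by its coefficient on any one facet, and the top homology has dimension at
  most one. This proves that $\Delta(Y)\setminus\Delta(D)$ is a homology manifold.

  Suppose $F$ is not a boundary face. We must show that $\tau A=A$, which is to
  say $F\notin\Delta(\partial Y)$. A nonzero top cycle of $\Gamma$ involves every
  facet. So each ridge lies in exactly two facets, and every link in $\Gamma$ has
  the homology of a sphere of its own dimension. Hence $A/tA$ is Gorenstein
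  \cite[theorem II.5.1]{Stanley}, and so is $A$.

  Write $\theta=\Phi(w\bullet)$ with $\Phi$ a generator for $A$. The map
  $\Phi(t^{p-1}\bullet)$ induces a near-splitting $\Phi_0$ of $A/tA$, and
  $\varphi_0=\Phi_0(w\bullet)$. If $w$ is not a unit, it lies in a prime of $A/tA$
  of height at most one. Near such a point, $\init Y$ is either a coordinate
  torus, or a hypersurface $x_ix_j=0$ in a coordinate subspace whose other
  coordinates have been inverted. In both cases the standard splitting
  $\varphi_0$ is a generator there, by (F4). So locally
  $\Phi_0=\varphi_0(w'\bullet)$, and uniqueness in (F3) gives $ww'=1$, a
  contradiction.

  Thus $w$ is a unit and $\theta$ is a generator for $A$. It preserves the nonzero
  ideal $\tau A$, so $\tau A=A$ by (F3).
\end{proof}

We turn to the setting of theorem \ref{thm:lex}. For $N\gg0$ the weighting
$(N^{n-1},\ldots,N,1)$ is adapted to $\varphi$, has the standard splitting as its
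limit, and computes the lexicographic initial ideal of each of the finitely many
compatibly split ideals. So the results above apply.

As in \cite[section 1.3]{Knutson}, write $\AA^n=L\times H$, where $L$ has
coordinate $\ell=x_1$. The coefficient $h_H$ of $\ell^{p-1}$ in $h$ satisfies the
hypothesis of theorem \ref{thm:lex} on $H$. The weighting $(1,0,\ldots,0)$ is
adapted to $\varphi$, that is,
\begin{equation}\label{eq:degree}
  \deg_\ell\varphi(g)\le\tfrac1p\deg_\ell g.
\end{equation}
The restriction of $\varphi$ to $k[H]$ is the splitting
$\varphi_H=\Tr(h_H\bullet)$.

Let $Z\subseteq\AA^n$ be compatibly split. The initial ideal of $I_Z$ for
$(1,0,\ldots,0)$ is radical and homogeneous in $\ell$, so it has the form
$$ I_{\Pi_Z}\ \oplus\ \bigoplus_{m\ge1}\ell^m I_{\Lambda_Z},
   \qquad \Lambda_Z\subseteq\Pi_Z\subseteq H. $$
Here $I_{\Pi_Z}=I_Z\cap k[H]$, so $\Pi_Z$ is the closure of the projection of $Z$.
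The limit splitting sends $g\ell^{pm}$ to $\varphi_H(g)\ell^m$ for $g\in k[H]$, so
$\Pi_Z$ and $\Lambda_Z$ are compatibly split by $\varphi_H$. Write
$1*M=\{\{1\}\cup F:F\in M\}$. Completing the lexicographic degeneration gives
\begin{equation}\label{eq:vertex}
  \Delta(Z)=\Delta(\Pi_Z)\ \sqcup\ 1*\Delta(\Lambda_Z).
\end{equation}
This much is in \cite{Knutson}. The next observation will let us identify
$\partial Y$.

\begin{Lemma}\label{lem:cylinder}
  If $Z$ is compatibly split by $\varphi$, then so is $L\times\Pi_Z$.
\end{Lemma}

\begin{proof}
  The ideal of $L\times\Pi_Z$ is spanned by the elements $g\ell^{pm+j}$ with
  $g\in I_{\Pi_Z}$ and $0\le j<p$. We have
  $\varphi(g\ell^{pm+j})=\ell^m\varphi(g\ell^j)$. The polynomial $\varphi(g\ell^j)$
  lies in $I_Z$, and by \eqref{eq:degree} it lies in $k[H]$. So it lies in
  $I_{\Pi_Z}$.
\end{proof}

Let $Y$ be a stratum, so that $\Pi=\Pi_Y$ is a stratum of $\varphi_H$. If
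$Y\ne L\times\Pi$, call $Y$ a \defn{graph} over $\Pi$. In that case
$\Lambda_Y\ne\Pi$, since nested ideals with the same initial ideal are equal. For
each $a\in I_{\Lambda_Y}$ there is a relation $a\ell-a'\in I_Y$ with $a'\in k[H]$.
So $Y\to\Pi$ is an isomorphism over $\Pi\setminus\Lambda_Y$, and it identifies the
two splittings there.

There is at most one graph over $\Pi$ (as is also shown in
\cite[section 6]{Knutson}). Indeed, two of them would meet in dimension less
than $\dim\Pi$, whereas by \eqref{eq:lattice} and \eqref{eq:vertex} the initial
complex of their intersection contains $\Delta(\Pi)$.

Write $Q(Y)=\Delta(Y)\setminus\Delta(\partial Y)$ for the fiber $\pi^{-1}(Y)$, and
likewise $Q(\Pi)$. Let $D=D_Y\subseteq\partial\Pi$ be the union of the $\Pi_Z$, for
strata $Z\subseteq Y$ with $\Pi_Z\ne\Pi$. Put
$$ M:=\Delta(\Pi)\setminus\Delta(D)\ \supseteq\ Q(\Pi). $$

\begin{Lemma}\label{lem:cases}
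  Exactly one of the following holds.
  \begin{itemize}
  \item[(a)] $Y$ is a graph, and $Q(Y)=M\sqcup1*(M\setminus Q(\Pi))$.
  \item[(b)] $Y=L\times\Pi$, there is no graph over $\Pi$, and $Q(Y)=M\sqcup1*M$.
  \item[(c)] $Y=L\times\Pi$, there is a graph over $\Pi$, and $Q(Y)=1*Q(\Pi)$.
  \end{itemize}
  In cases (a) and (b), $\Pi\setminus D$ is strongly $F$-regular.
\end{Lemma}

\begin{proof}
  By lemma \ref{lem:cylinder}, $Y\cap(L\times D)$ is compatibly split, so it lies
  in $\partial Y$. A stratum $Z\subsetneq Y$ either lies in $L\times D$, or is a
  graph over $\Pi$; the latter forces $Y=L\times\Pi$. So
  $\partial Y=Y\cap(L\times D)$ in cases (a) and (b). With \eqref{eq:lattice} and
  \eqref{eq:vertex} this gives
  $$ Q(Y)=M\ \sqcup\ 1*\big(\Delta(\Lambda_Y)\setminus\Delta(D)\big). $$
  In case (b), $\Lambda_Y=\Pi$, which gives the formula. In case (a) it suffices
  to show that $\partial\Pi=D\cup\Lambda_Y$. The right side is contained in the
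  left. Conversely, let $\Pi'\subsetneq\Pi$ be a stratum not contained in
  $\Lambda_Y$. The closure of the preimage of $\Pi'\setminus\Lambda_Y$ in $Y$ is a
  stratum $Z$ with $\Pi_Z=\Pi'$, so $\Pi'\subseteq D$.

  In case (c), let $Y_1$ be the graph. Then $\partial Y=(L\times D)\cup Y_1$, so
  $Q(Y)=1*\big(\Delta(\Pi)\setminus\Delta(D\cup\Lambda_{Y_1})\big)$. Since
  $D_{Y_1}\subseteq D\subseteq\partial\Pi$, case (a) for $Y_1$ shows that
  $D\cup\Lambda_{Y_1}=\partial\Pi$.

  For the last statement, take nonzero $c,u\in k[\Pi]$ with $u$ vanishing on $D$.
  In cases (a) and (b), $u$ vanishes on $\partial Y$. So by \eqref{eq:test},
  $u=\varphi^e(cr)$ in $k[Y]$ for some $e\ge1$ and $r\in S$. Choose $e'$ with
  $p^{e+e'}>\deg_\ell r$, and consider
  $$ g\ \mapsto\ \varphi^{e'}\big(u^{p^{e'}-1}\varphi^e(gr)\big). $$
  By \eqref{eq:degree} this maps $k[\Pi]\subseteq k[Y]$ to itself. It is
  $p^{-(e+e')}$-linear and sends $c$ to $u$. Hence $k[\Pi][u^{-1}]$ is strongly
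  $F$-regular, and these open sets cover $\Pi\setminus D$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lex}]
  We prove (1) and (2) by induction on $n$. For $n=0$, $Q(Y)$ is the single facet
  $\emptyset$. For $n>0$ we follow the cases of lemma \ref{lem:cases}.

  \emph{(1).} We must remove the faces in $Q(Y)$ by elementary collapses, after
  at most one deletion of a facet. In case (c), use the sequence of moves for
  $Q(\Pi)$, with the vertex $1$ added to every face. In case (b), collapse the
  pairs $(F,\{1\}\cup F)$, $F\in M$, in order of decreasing size.

  In case (a), a face in $Q(\Pi)$ is contained in the same faces of $\Delta(Y)$ as
  of $\Delta(\Pi)$. So the sequence of moves for $Q(\Pi)$ can be performed in
  $\Delta(Y)$. After that, collapse the pairs $(F,\{1\}\cup F)$,
  $F\in M\setminus Q(\Pi)$, in order of decreasing size.

  \emph{(2).} In case (c), $Q(Y)\cong Q(\Pi)$. In cases (a) and (b), the map
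  $F\mapsto F\setminus\{1\}$ is an order-preserving retraction of $Q(Y)$ onto $M$
  that moves each element down. So $Q(Y)$ and $M$ are homotopy equivalent. By
  lemma \ref{lem:cases} and theorem \ref{thm:manifold}, every
  $F\in M\setminus Q(\Pi)$ has $\FF_p$-acyclic link in $\Delta(\Pi)$.

  Remove these faces from the poset $M$ one at a time, in order of increasing
  size. When its turn comes, $F$ is minimal, and the elements above it form the
  poset of nonempty faces of its link. So its removal does not change the
  $\FF_p$-homology. What is left is $Q(\Pi)$, which is acyclic by induction.

  \emph{(3).} By theorem \ref{thm:main} part (3),
  \begin{equation}\label{eq:euler}
    \#Y^\circ(\FF_q)\equiv\sum_{F\in Q(Y)}(q-1)^{|F|}
    \equiv\sum_{F\in Q(Y)}(-1)^{|F|}\pmod q.
  \end{equation}
  The two faces of an elementary collapse cancel in the last sum, and a deleted
  facet contributes $(-1)^d$.
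\end{proof}

\section{Examples}

\subsection{Sharpness of theorem \ref{thm:count}}\label{ssec:sharp}

The hyperbola $xy=1$, an example from \cite{Knutson}, has $q-1$ points, and its
limit $xy=0$ has $2q-1$. So the modulus $q$ is optimal, already in theorem
\ref{thm:main}.

Give $x,y$ the weights $2,3$. The curve $y^2=x^3+x$ has $3$ points over $\FF_5$,
and its limit $y^2=x^3$ has $5$. Here $G$ is a domain whose top local cohomology
ends in degree $6-2-3=1$. So \eqref{eq:ainv} can be weakened neither to
reducedness of $G$, nor to vanishing for $m>1$.

\subsection{The two cases of theorem \ref{thm:lex}}

For the standard splitting each fiber is a single facet, which is the second
case. For the first, let $p$ be odd, $f=\ell xy+x^2+y^2$, and
$\varphi=\Tr(f^{p-1}\bullet)$. Factoring $f$ as a quadratic form in $x,y$ shows that
$$ f^{p-1}\equiv(\ell^2-4)^{(p-1)/2}(xy)^{p-1}\pmod{x^p,\,y^p}. $$
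So the $\ell$-axis $Y$ is a stratum, with splitting
$\Tr((\ell^2-4)^{(p-1)/2}\bullet)$. A compatibly split point of $Y$ would be a root
of this polynomial of multiplicity $p-1$, and there is none. Hence
$\pi^{-1}(Y)=\{\emptyset,\{1\}\}$, and $Y^\circ=Y$ has $q$ points.

\subsection{Fibers that are spheres}\label{ssec:spheres}

Fix any $p$, and choose $n>p+1$ with $p\nmid n-1$. Let
$$ f=x_1\cdots x_n+\sum_i x_i^{n-1},\qquad \lambda=(1,\ldots,1),\qquad
   \varphi=\Tr(f^{p-1}\bullet). $$
Then $\deg f=n$ and $\init f=\prod_i x_i$, so we are in the setting of
\cite[theorem 2]{Knutson} and of theorem \ref{thm:manifold}. Let $Y=V(f)$.

At a singular point of $Y$, the equations $x_i\,\partial f/\partial x_i=0$ give
$(n-1)x_i^{n-1}=-\prod_j x_j$ for each $i$. Then $f=-\prod_j x_j/(n-1)$, so
$\prod_j x_j=0$ and every $x_i=0$. Thus $Y$ is smooth away from the origin. It is
irreducible: by \eqref{eq:lattice} any two components would meet, and they would
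do so in dimension at least $n-2>0$.

By (F3) and (F4), every stratum other than $\AA^n$ and $Y$ lies in the singular
locus of $Y$. The origin is a stratum, because
$f^{p-1}\equiv\prod_i x_i^{p-1}$ modulo $(x_1^p,\ldots,x_n^p)$. So $\partial Y$ is the
origin, and $\pi^{-1}(Y)$ is the poset of nonempty proper subsets of
$\{1,\ldots,n\}$. This is a sphere of dimension $n-2$.

For $n$ even, the last sum in \eqref{eq:euler} is $-2$, so
$\#Y^\circ(\FF_q)\equiv-2\pmod q$. All three parts of theorem \ref{thm:lex} then
fail, the third for every $q>2$.

Finally take $p=2$, $f=xyz+z^2+x^2y+xy^2$, and $\lambda=(2,2,3)$. Again
$\init f=xyz$, the surface $V(f)$ is singular only at the origin, and
$f\equiv xyz$ modulo $(x^2,y^2,z^2)$. The same argument shows that the fiber of
$\pi$ over $V(f)$ is a circle.

\begin{thebibliography}{DGKRS}

\bibitem[BBE]{BBE} P.~Berthelot, S.~Bloch, H.~Esnault,
  On Witt vector cohomology for singular varieties,
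  Compos. Math. 143 (2007), 363--392.

\bibitem[BK]{BK} M.~Brion, S.~Kumar,
  \emph{Frobenius splitting methods in geometry and representation theory},
  Birkh\"auser, 2005.

\bibitem[BS]{BS} M.~Brodmann, R.~Sharp,
  \emph{Local cohomology}, second edition, Cambridge University Press, 2013.

\bibitem[CV]{CV} A.~Conca, M.~Varbaro,
  Square-free Gr\"obner degenerations, Invent. Math. 221 (2020), 713--730.

\bibitem[DGKRS]{DGKRS} E.~De Negri, E.~Gorla, P.~Klein, J.~Rajchgot, L.~Seccia,
  Lifting Frobenius splittings through geometric vertex decomposition,
  arXiv:2509.04364.

\bibitem[Fe]{Fedder} R.~Fedder,
  $F$-purity and rational singularity,
  Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[Gr]{SGA2} A.~Grothendieck,
  \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
  Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[HW]{HW} N.~Hara, K.-i.~Watanabe,
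  $F$-regular and $F$-pure rings vs. log terminal and log canonical
  singularities, J. Algebraic Geom. 11 (2002), 363--392.

\bibitem[HH]{HH} M.~Hochster, C.~Huneke,
  Tight closure and strong $F$-regularity,
  M\'em. Soc. Math. France 38 (1989), 119--133.

\bibitem[KS]{KS} M.~Kalkbrener, B.~Sturmfels,
  Initial complexes of prime ideals, Adv. Math. 116 (1995), 365--376.

\bibitem[Kn]{Knutson} A.~Knutson,
  Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

\bibitem[KnM]{KM} A.~Knutson, E.~Miller,
  Subword complexes in Coxeter groups, Adv. Math. 184 (2004), 161--176.

\bibitem[KV]{KV} M.~Koley, M.~Varbaro,
  Gr\"obner deformations and $F$-singularities, Math. Nachr. 296 (2023).

\bibitem[KuM]{KumarMehta} S.~Kumar, V.~B.~Mehta,
  Finiteness of the number of compatibly split subvarieties,
  Int. Math. Res. Not. (2009), 3595--3597.

\bibitem[Ra]{Ramkumar} R.~Ramkumar,
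  Hodge theory and Gr\"obner degenerations, arXiv:2610.34641.

\bibitem[Sc]{Schwede} K.~Schwede,
  $F$-adjunction, Algebra Number Theory 3 (2009), 907--950.

\bibitem[ST]{ST} K.~Schwede, K.~Tucker,
  A survey of test ideals, in \emph{Progress in commutative algebra 2},
  de Gruyter, 2012, 39--99.

\bibitem[Se]{Seccia} L.~Seccia,
  Knutson ideals and determinantal ideals of Hankel matrices,
  J. Pure Appl. Algebra 225 (2021).

\bibitem[St]{Stanley} R.~Stanley,
  \emph{Combinatorics and commutative algebra}, second edition,
  Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
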